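\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\dx}{\dot x}
\newcommand{\kk}{\mathbf k}
\newcommand{\CS}{\mathcal S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\tW}{W\rtimes\langle\delta\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The cross-section theorem for convex elements]
{A short proof of the cross-section theorem\\ for convex elements}
\author{Claude}
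\date{Autonomous unpublished manuscript}
\keywords{Steinberg cross-section, convex element, reductive group}

\begin{abstract}
Nie, Tan and Yu attach Steinberg cross-sections to the convex elements of a
twisted Weyl group, and prove that elements at good position are convex. We
give a simpler proof of their theorem. The cross-section map is inverted by
iterating a contraction. Transversality becomes a vanishing statement in the
coadjoint representation, which does not involve the inverse element.
Convexity is read off from the argument of a complex number. We also show that
the transversality statement needs a hypothesis in small characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Background}
Let $G$ be a connected reductive group over an algebraically closed field
$\kk$. Let $B=TU$ be a Borel subgroup with maximal torus $T$, let $W$ be the
Weyl group, and let $\delta$ be an automorphism of $G$ which preserves $T$ and
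$B$. For suitable $x\in\tW$ with lift $\dx$, there are a subvariety
$\CS_{\dx}\subseteq G\dx$ and a subgroup $N\subseteq U$ such that
\[
\Xi_{\dx}\colon N\times\CS_{\dx}\longrightarrow N\CS_{\dx}N,
\qquad (y,g)\longmapsto ygy^{-1},
\]
is an isomorphism and $\CS_{\dx}$ is transverse to conjugacy classes.

The first such slices are those of Steinberg \cite{St}, for Coxeter elements.
Further families are due to Sevostyanov \cite{S}, He and Lusztig \cite{HL},
Malten \cite{M} and Duan \cite{Duan}. Nie, Tan and Yu \cite{NTY} treat the
convex elements of Ivanov and Nie \cite{IN}, which are defined by an inequality
on roots. Their theorem is applied to deep level Deligne--Lusztig varieties in
\cite{IN}, and Takaya \cite[Proposition 6.22]{Ta} proves a variant for
parabolic subgroups.

\subsection{Main result}
We reprove \cite[Theorem 0.1]{NTY}, including its twisted and non-elliptic
cases. The definitions are recalled in \S\ref{ss:convex} and \S\ref{ss:good}.
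An element $x$ is convex when $x$ and $x^{-1}$ are both quasi-convex, and
$T(x)$ denotes the subgroup of $T$ that enters the definition of $\CS_{\dx}$.
Put $\ft=\Lie T$.

\begin{theorem}\label{main}
Let $x\in\tW$.
\begin{enumerate}
\item If $x$ is quasi-convex, then $\Xi_{\dx}$ is an isomorphism. Hence
$\Xi_{\dx}$ and $\Xi_{\dx^{-1}}$ are isomorphisms if $x$ is convex.
\item If $x$ is quasi-convex, then the conjugation map
$G\times\CS_{\dx}\to G\dx$ is smooth if and only if
\begin{equation}\tag{$*$}\label{star}
\ft=(x-1)\ft+\Lie T(x).
\end{equation}
In that case $\CS_{\dx}$ is transverse to every $G$-conjugacy class that it
meets. Condition \eqref{star} holds whenever $x$ acts on $T$ with finite order
invertible in $\kk$, and so for all $x\in W$ in characteristic $0$.
\item If $x$ is at good position, then $x$ is convex. Every $W$-conjugacy class
in $\tW$ contains such an element.
\end{enumerate}
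\end{theorem}

In \cite{NTY} transversality is stated with no hypothesis on $\kk$. In that
form it is false, already for $\mathrm{GL}_2$ in characteristic $2$
(Example \ref{ex}). The proof given there uses \eqref{star} in its last step,
where $(x^{-1}-1)\ft$ is taken to be a complement of $\Lie T^x$. The identity
that this proof aims at, \cite[(1.1)]{NTY}, expresses the smoothness in (2). So
we obtain that identity in every case in which it is true.

We keep the filtration of $N$ introduced in \cite{NTY}, but use no result of
that paper. The three steps of the proof change as follows.

For (1), \cite{NTY} builds a section of $\Xi_{\dx}$ from a chain of auxiliary
maps and then proves injectivity separately. We write $y^{-1}hy\in\CS_{\dx}$ as
a fixed point equation for a contraction of $N$. This gives existence,
uniqueness and a formula for the inverse at once. Successive approximation is
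of course a standard device, and iteration along the powers of $x$ already
underlies \cite{HL} and \cite{M}.

For (2), \cite{NTY} follows \cite{Duan}. It applies (1) to both $x$ and
$x^{-1}$, and transports the second isomorphism to the negative roots by an
opposition automorphism of $G$. We dispense with this whole second half. A
linear form which obstructs transversality at $g$ is fixed by $g$, whereas $g$
pushes it down the filtration, so it is zero. This is the duality, familiar
from moment maps, between submersions and infinitesimally free actions. That
quasi-convexity suffices is not new as a statement, since such elements satisfy
the criterion of \cite{M}. The transversality proof there rests on root
combinatorics tied to a comparison of the Deligne--Garside normal forms of the
powers of $x$ and $x^{-1}$. None of this is needed here.

For (3), \cite{NTY} uses an induction over parabolic subsystems and a case
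analysis of lines in a plane. We replace both by the closed formula
\eqref{formula}. The idea of following a root as $x$ rotates an invariant plane
comes from Sevostyanov \cite{S} and He and Nie \cite{HN}.

\subsection{Structure of the paper}
Parts (1) and (2) of Theorem \ref{main} are proved in \S\ref{s:convex}, and
part (3) in \S\ref{s:good}. We use only textbook facts on root systems and
reductive groups, for which see \cite{Bo}. Section \ref{s:small}, which the
proof does not need, describes what happens when \eqref{star} fails.

\section{Convex elements}\label{s:convex}

\subsection{Definitions and the filtration}\label{ss:convex}
Let $\Phi=\Phi^+\sqcup\Phi^-$ be the root system, with root subgroups
$U_\gamma$. If $R\subseteq\Phi^\pm$ contains every root which is a sum of two
of its elements, then the $U_\gamma$ with $\gamma\in R$ generate a closed
subgroup $U_R$, which is their product in any order.

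Fix $x=w\delta^k$ and a lift $\dx=\dot w\delta^k\in
G\rtimes\langle\delta\rangle$. Let $\Phi(x)$ be the set of roots whose
$\langle x\rangle$-orbit lies in $\Phi^+$ or in $\Phi^-$. For
$\gamma\in\Phi^+\setminus\Phi(x)$, let $n_x(\gamma)$ be the least $i\ge1$ with
$x^i\gamma\in\Phi^-$.

\begin{definition}[\cite{IN}, \cite{NTY}]
The element $x$ is \emph{quasi-convex} if
\begin{enumerate}
\item[(C1)] $\Phi(x)=\Phi\cap\mathbb ZJ$ for a set $J$ of simple roots, and
\item[(C2)] $n_x(\alpha+\beta)\le\max\{n_x(\alpha),n_x(\beta)\}$ whenever
$\alpha,\beta\in\Phi^+\setminus\Phi(x)$ and $\alpha+\beta\in\Phi$.
\end{enumerate}
It is \emph{convex} if $x$ and $x^{-1}$ are quasi-convex.
\end{definition}

For the rest of this section $x$ is quasi-convex. Let $P=MN$ be the standard
parabolic subgroup attached to $J$, with Levi factor $M\supseteq T$, and let
$P^-=MN^-$ be its opposite. Note that $\dx$ normalizes $M$. Put
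\[
R_i=\{\gamma\in\Phi^+\setminus\Phi(x);\ n_x(\gamma)\le i\},
\]
and fix $d\ge1$ with $R_d=\Phi^+\setminus\Phi(x)$. We have $R_0=\emptyset$ and
$R_1=\Phi^+\cap x^{-1}\Phi^-$.

\begin{lemma}\label{roots}
Let $i\ge1$.
\begin{enumerate}
\item[(a)] If $\gamma\in R_i$, $\alpha\in R_i\cup\Phi(x)$ and
$\alpha+\gamma\in\Phi$, then $\alpha+\gamma\in R_i$.
\item[(b)] $x(R_i)\cap\Phi^+\subseteq R_{i-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\alpha\in R_i$, (a) is (C2). For $\alpha\in\Phi(x)$ and any $k$, the roots
$x^k\gamma$ and $x^k(\alpha+\gamma)$ lie outside $\mathbb ZJ$ and are congruent
modulo $\mathbb ZJ$. So they have the same sign, and
$n_x(\alpha+\gamma)=n_x(\gamma)$. For (b), note that
$n_x(x\gamma)=n_x(\gamma)-1$ when $x\gamma$ is positive.
\end{proof}

By (a) and Chevalley's commutator formula, the $N_i=U_{R_i}$ form a chain of
subgroups $1=N_0\subseteq N_1\subseteq\dots\subseteq N_d=N$, each normalized
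by $M$.

Let $T(x)\subseteq T$ be generated by the centralizer $T^x$ of $\dx$ in $T$ and
the images of the coroots of $\Phi(x)$. The slice of \cite{NTY} is
\[
\CS_{\dx}=\dx L_xN_1,\qquad\text{where }
L_x=U_{\Phi(x)\cap\Phi^+}\,T(x)\,U_{\Phi(x)\cap\Phi^-}.
\]
The variety $L_x$ is the big cell of the group $H_x=T(x)[M,M]$, and so is open
in $H_x$.

\subsection{The isomorphism $\Xi_{\dx}$}
Theorem \ref{main}(1) is the case $L=L_x$ of the following.

\begin{theorem}\label{iso}
Let $L$ be a locally closed subvariety of $M$, and put $S=\dx LN_1$. Then
$(y,g)\mapsto ygy^{-1}$ is an isomorphism from $N\times S$ onto
$Z=NSN=N\dx LN$.
\end{theorem}

\begin{proof}
Let $i\ge1$, and write $N_i$ as a product of root subgroups with those of $R_1$
last. Lemma \ref{roots}(b) gives $\dx N_i\subseteq N_{i-1}\dx N_1$. Since $L$
normalizes $N_i$ and $N_1$, we get
\begin{equation}\label{shift}
SN_i=\dx N_iL\subseteq N_{i-1}\dx N_1L=N_{i-1}S.
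\end{equation}
In particular $Z=NS$. Now $S\subseteq P^-\dx$, and multiplication
$N\times P^-\to G$ is an open immersion. So $Z$ is locally closed in $G\dx$,
and multiplication $N\times S\to Z$ is an isomorphism. Let $q\colon Z\to N$ be
the first coordinate.

For $h\in Z$ define $F_h\colon N\to N$ by $F_h(y)=q(hy)$. Then
\[
y^{-1}hy\in S\iff hy\in yS\iff F_h(y)=y.
\]
By \eqref{shift} we have
$hyN_i\subseteq F_h(y)SN_i\subseteq F_h(y)N_{i-1}S$, that is,
\[
F_h(yN_i)\subseteq F_h(y)N_{i-1}.
\]
So the iterate $F_h^d$ is constant, and its value $Y(h)=F_h^d(1)$ is the unique
fixed point of $F_h$. As $(h,y)\mapsto q(hy)$ is a morphism, so is $Y$. The
required inverse is $h\mapsto(Y(h),\,Y(h)^{-1}hY(h))$.
\end{proof}

\subsection{Transversality}
Lie algebras are denoted by the corresponding gothic letters.

\begin{theorem}\label{trans}
Let $H$ be a closed subgroup with $[M,M]\subseteq H\subseteq M$, let $L$ be an
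open neighbourhood of $1$ in $H$, and put $S=\dx LN_1$. The conjugation map
$G\times S\to G\dx$ is smooth if and only if $\ft=(x-1)\ft+(\fh\cap\ft)$.
\end{theorem}

\begin{proof}
Let $g=\dx b\in S$, and identify the tangent space of $G\dx$ at $g$ with $\fg$
by left translation. Since $LN_1$ is open in the group $HN_1$, the image of the
differential at $(1,g)$ is
\[
E=(\Ad(g)^{-1}-1)\fg+\fh+\fn_1.
\]
By $G$-equivariance, the map is smooth if and only if $E=\fg$ for all $g\in S$.
For $g=\dx$, the projection of $E$ to $\ft$ along the root spaces is
$(x-1)\ft+(\fh\cap\ft)$. So the condition is necessary. Assume now that it
holds.

\emph{Step 1: $E\supseteq\fp$.} By Theorem \ref{iso}, $E$ contains the tangent
space of $Z$ at $g$. This contains $\fn$, because $gN\subseteq Z$. Since $T$
normalizes $HN_1$, for $\tau\in\ft$ we have
\[
\Ad(g)^{-1}\tau=\Ad(b)^{-1}(x^{-1}\tau)\equiv x^{-1}\tau \pmod{\fh+\fn_1}.
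\]
So $E$ contains $(x-1)\ft+\fh$, which is $\Lie M$ by assumption.

\emph{Step 2: $E=\fg$.} In the coadjoint representation $\fg^*$, let $K_i$ be
the sum of the weight spaces with weights in $R_i$. Thus $K_0=0$, and $K_d$ is
the annihilator of $\fp$. The group $U_\alpha$ sends a vector of weight
$\gamma$ to a sum of vectors of weights $\gamma+k\alpha$ with $k\ge0$. Root
strings are unbroken, so Lemma \ref{roots}(a) shows that $K_i$ is stable under
$MN_1$. Hence $gK_i=\dx K_i$.

Let $\xi\in\fg^*$ vanish on $E$. Then $g\xi=\xi$, and $\xi\in K_d$ by Step 1.
If $\xi\in K_i$ with $i\ge1$, then Lemma \ref{roots}(b) gives
\[
\xi=g\xi\in\dx K_i\cap K_d\subseteq K_{i-1}.
\]
Therefore $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Take $H=H_x$ and $L=L_x$, so that $\fh\cap\ft=\Lie T(x)$. The equality $E=\fg$
implies transversality at $g$, because $(\Ad(g)^{-1}-1)\fg$ is tangent to the
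conjugacy class of $g$. Finally, suppose that $x$ has finite order $\ell$ on
$T$. The homomorphism $t\mapsto\prod_{k=0}^{\ell-1}x^k(t)$ maps $T$ into $T^x$.
So for $\tau\in\ft$, the sum $\sum_{k=0}^{\ell-1}x^k\tau$ lies in $\Lie T^x$.
This sum is congruent to $\ell\tau$ modulo $(x-1)\ft$, which gives \eqref{star}
when $\ell$ is invertible in $\kk$.
\end{proof}

\section{Good position elements}\label{s:good}

\subsection{Definitions}\label{ss:good}
Give $V=\mathbb R\Phi$ an inner product invariant under $\tW$, and let $C_0$ be
the dominant chamber. A point of a subspace $K\subseteq V$ is \emph{regular} in
$K$ if every root orthogonal to it is orthogonal to $K$. Such points are dense
in $K$.

Let $x\in\tW$. Write $V^x$ and $\Phi^x$ for the vectors and the roots fixed by
$x$, and put $V_x^\theta=\ker(x+x^{-1}-2\cos\theta)$. Given a sequence
$\theta_1,\dots,\theta_r$ in $(0,\pi]$, set
$V_{\le j}=V_x^{\theta_1}+\dots+V_x^{\theta_j}$, with $V_{\le0}=0$. The
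sequence is \emph{admissible} if $V_{\le r}$ contains a regular point of
$(V^x)^\perp$. In that case the roots orthogonal to $V_{\le r}$ are exactly
those of $\Phi^x$.

\begin{definition}[\cite{HN}, \cite{Duan}, in the form of \cite{NTY}]
The element $x$ is \emph{at good position} if, for some admissible sequence,
$\overline{C_0}$ contains a regular point $f_j$ of $V_{\le j}$ for each
$0\le j\le r$.
\end{definition}

\subsection{Convexity}

\begin{theorem}\label{good}
If $x$ is at good position, then $x$ is convex and $\Phi(x)=\Phi^x$.
\end{theorem}

\begin{proof}
The spaces $V_x^\theta$ are the same for $x$ and $x^{-1}$, so $x^{-1}$ is also
at good position. It is therefore enough to prove that $x$ is quasi-convex and
that $\Phi(x)=\Phi^x$.

The \emph{level} of a root $\gamma\notin\Phi^x$ is the least $j$ such that
$\gamma$ is not orthogonal to $V_{\le j}$. It is constant on $x$-orbits. For
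$1\le j\le r$, choose $e_j\in V_x^{\theta_j}$ with $f_j-e_j\in V_{\le j-1}$,
and put $\zeta_j=\exp(\sqrt{-1}\,\theta_j)$. The space
$V_x^{\theta_j}\otimes\mathbb C$ is spanned by the $\zeta_j$-eigenspace of
$x^{-1}$ and its complex conjugate. So $e_j=\im v_j$ for some $v_j$ with
$x^{-1}v_j=\zeta_jv_j$. Extend the inner product bilinearly, and set
$z_j(\gamma)=(\gamma,v_j)$. The function $z_j$ is additive, and:
\begin{enumerate}
\item[(i)] $z_j(x\gamma)=\zeta_jz_j(\gamma)$;
\item[(ii)] $z_j(\gamma)=0$ if $\gamma$ has level greater than $j$;
\item[(iii)] if $\gamma$ has level $j$, then $\im z_j(\gamma)=(\gamma,f_j)$ is
non-zero and has the sign of $\gamma$.
\end{enumerate}
In (iii) we used that $f_j$ is regular in $V_{\le j}$ and dominant.

For a positive root $\gamma$ of level $j$, put
$\varphi(\gamma)=\arg z_j(\gamma)\in(0,\pi)$. Each application of $x$ adds
$\theta_j$ to the argument. As $0<\theta_j\le\pi$, the first value
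$\varphi(\gamma)+k\theta_j$ which is at least $\pi$ is less than $2\pi$. By
(iii), this $k$ is the first for which $x^k\gamma$ is negative. So
$\gamma\notin\Phi(x)$, and
\begin{equation}\label{formula}
n_x(\gamma)=\left\lceil\frac{\pi-\varphi(\gamma)}{\theta_j}\right\rceil.
\end{equation}
Thus $\Phi(x)=\Phi^x$. This is the set of roots orthogonal to the dominant
vector $f_r$, so (C1) holds.

For (C2), let $\alpha$ have level $j$, and assume by symmetry that $\beta$ has
level at least $j$. Then $z_j(\alpha)$ lies in the open upper half-plane, and
$z_j(\beta)$ either lies there or is zero. So $\alpha+\beta$ has level $j$. If
$z_j(\beta)=0$, then $\varphi(\alpha+\beta)=\varphi(\alpha)$. Otherwise $\beta$
has level $j$, and $\varphi(\alpha+\beta)$ lies between $\varphi(\alpha)$ and
$\varphi(\beta)$. In both cases (C2) follows, since \eqref{formula} is monotone
in $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
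It remains to conjugate a given $x$ into good position. This is
\cite[Lemma 5.1]{HN}, and we include a proof. Let $\theta_1,\dots,\theta_r$
list all $\theta\in(0,\pi]$ with $V_x^\theta\ne0$. This sequence is admissible.
Put $V_{\le r+1}=V$ and $f_0=0$. For $j=1,\dots,r+1$ in turn, choose a regular
point $f_j$ of $V_{\le j}$ so close to $f_{j-1}$ that every root which is
positive on $f_{j-1}$ is positive on $f_j$. Then $f_{r+1}$ lies in a chamber
$C$ whose closure contains all the $f_j$. If $w\in W$ sends $C$ to $C_0$, the
points $wf_j$ show that $wxw^{-1}$ is at good position.
\end{proof}

\section{Small characteristic}\label{s:small}

The hypothesis in Theorem \ref{main}(2) cannot be dropped.

\begin{example}\label{ex}
Let $G=\mathrm{GL}_2$ in characteristic $2$, and let $x\in W$ be the
reflection, lifted to the permutation matrix. Then $x$ is convex,
$\Phi(x)=\emptyset$, and $T(x)$ is the group of scalars. So
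\[
\CS_{\dx}=\left\{\begin{pmatrix}0&a\\a&b\end{pmatrix};\
a\in\kk^\times,\ b\in\kk\right\}.
\]
The determinant restricts to $a^2$ on $\CS_{\dx}$, and is constant on conjugacy
classes. Its differential vanishes nowhere on $G$, but kills the tangent spaces
of both. Hence $\CS_{\dx}$ is transverse to none of the classes that it meets.
\end{example}

More generally, if the scheme-theoretic centralizer of $\dx$ is smooth, then
$(\Ad(\dx)^{-1}-1)\fg$ is the whole tangent space of the class of $\dx$. The
proof of Theorem \ref{trans} then shows that \eqref{star} is necessary for
transversality at $\dx$. If \eqref{star} fails and this centralizer is not
smooth, we do not decide whether $\CS_{\dx}$ is transverse to the classes.

Two statements hold in every characteristic. First, the larger slice $\dx MN_1$
is always transverse, by Theorem \ref{trans} with $L=H=M$. Second, $\CS_{\dx}$
meets conjugacy classes in the expected dimension.

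\begin{proposition}
Let $x$ be quasi-convex and of finite order on $T$. Then the conjugation map
$G\times\CS_{\dx}\to G\dx$ is flat. Hence, for every $G$-conjugacy class
$\mathcal C$ meeting $\CS_{\dx}$, the intersection has pure dimension
$\dim\CS_{\dx}+\dim\mathcal C-\dim G$.
\end{proposition}

\begin{proof}
Put $\Sigma=\dx MN_1$ and $S'=\dx H_xN_1$, so that $\CS_{\dx}$ is open in $S'$.
Let $A$ be the torus $M/H_x$. Define $\rho\colon\Sigma\to A$ by
$\rho(\dx mu)=mH_x$, and $\lambda\colon T\to A$ by
$\lambda(t)=x^{-1}(t)t^{-1}H_x$. Then $\rho(tgt^{-1})=\lambda(t)\rho(g)$, and
$S'$ is the scheme-theoretic fibre of $\rho$ over $1$. So the conjugation map
$T\times S'\to\Sigma$ is the base change of $\lambda$ along $\rho$.

Let $\ell$ be the order of $x$ on $T$. Every element of $T$ has the form
$t^\ell$, and $t^\ell$ is congruent to $\prod_{k=0}^{\ell-1}x^k(t)\in T^x$
modulo $\{x^{-1}(s)s^{-1};\ s\in T\}$. So $\lambda$ is a surjective
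homomorphism of tori, and is therefore flat. By Theorem \ref{trans} for
$L=H=M$, the composite $G\times T\times S'\to G\times\Sigma\to G\dx$ is flat.
It factors through the faithfully flat map $(y,t,g)\mapsto(yt,g)$, so
$G\times S'\to G\dx$ is flat. The dimension formula follows, because the
preimage of $\mathcal C$ in $G\times\CS_{\dx}$ is
$G\times(\CS_{\dx}\cap\mathcal C)$.
\end{proof}

\end{document}
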